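\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ns}{n_{\mathrm{s}}}
\newcommand{\ngr}{n_{\mathrm{g}}}
\newcommand{\nc}{n_{\mathrm{c}}}
\newcommand{\nomp}{n_{\mathrm{OMP}}}
\newcommand{\nit}{n_{\mathrm{IT}}}

\title{Orthogonal Matching Pursuit with Noisy and Missing Data:\\ Exact Thresholds for Support Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sparse regression the covariates are often seen only after noise has been added or entries have been erased. We determine, with the leading constant, how many samples support recovery then takes. For independent sub-Gaussian designs we give an explicit number $\nomp$, depending on all the coefficient magnitudes, such that Orthogonal Matching Pursuit (OMP) succeeds with $(1+\epsilon)\nomp$ samples and no information about the noise. For Gaussian data it fails with $(1-\epsilon)\nomp$ samples, and we also find the exact threshold for arbitrary estimators. These results hold under mild growth conditions. They reduce the factors $(1+\sigma_w^2)^2$ and $(1-\rho)^{-4}$ in the theorems of Chen and Caramanis to $1+\sigma_w^2$ and $(1-\rho)^{-1}$. They also show that under heavy corruption no estimator improves on OMP, even by a constant factor. The sparsity need not be known, but independence of the columns cannot be dropped.
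\end{abstract}

\section{Introduction}

Sparse linear regression asks for a $k$-sparse vector in $\mathbb{R}^p$, given $n$ linear measurements of it. The measurement vectors are frequently imperfect themselves. Their entries may carry noise of variance $\sigma_w^2$, or be missing with probability $\rho$. Most methods for such data correct for the corruption, and so must be told its distribution.

Chen and Caramanis \cite{CC12} observed that no correction is needed to find the support when the columns are independent. They proved that ordinary OMP succeeds with $n\gtrsim(1+\sigma_w^2)^2k\log p$ noisy samples, or $n\gtrsim(1-\rho)^{-4}k\log p$ incomplete ones, provided no nonzero coefficient is too small. This leaves open how many samples OMP really needs, and how much a slower or better informed method could save.

We answer both questions. As an example, take $k=p^\gamma$ coefficients of equal magnitude, with $0<\gamma<1$, Gaussian data, and no noise in the response. Fix $\kappa=(1-\rho)/(1+\sigma_w^2)\in(0,1)$. The threshold for OMP and the information-theoretic threshold are
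\begin{equation}\label{eq:flat}
\begin{aligned}
\nomp&\sim 2k\log p\cdot\max\Big\{\frac{1-\kappa}{\kappa}(1+\sqrt\gamma)^2,\ \frac1\kappa\Big\},\\
\nit&\sim 2k\log p\cdot\max\Big\{\frac{1-\kappa}{\kappa}(1+\sqrt\gamma)^2,\ \frac{1-\gamma}{\log(1/(1-\kappa))}\Big\}.
\end{aligned}
\end{equation}
They agree exactly when $(1-\kappa)(1+\sqrt\gamma)^2\ge1$. For $k=p^{1/4}$, OMP is therefore optimal among all estimators as soon as $\rho\ge4/9$ or $\sigma_w^2\ge4/5$.

\subsection*{Related Work}

The closest work is \cite{CC12} and its conference version \cite{CC13}, which adds minimax lower bounds up to constants. Aksoylar, Atia and Saligrama \cite{AAS} give information-theoretic bounds that cover corrupted covariates. Most other work on such covariates concerns estimation error, starting with Rosenbaum and Tsybakov \cite{RT} and Loh and Wainwright \cite{LW12}. For missing data the rates were sharpened in \cite{WWBS,CEM,RB}. Like Chandrasekher, El Alaoui and Montanari \cite{CEM}, we treat the unobserved part of the design as uncorrelated noise. Their Lasso bound already contains our effective noise level for missing data.

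To our knowledge the exact threshold of OMP was unknown even for clean covariates. Tropp and Gilbert \cite{TG} introduced the comparison with an oracle that runs on the true support, which we use. Fletcher and Rangan \cite{FR} showed that $2k\log(p-k)$ Gaussian samples suffice when the signal-to-noise ratio diverges. They left open necessity, bounded signal-to-noise ratio, and the benefit of unequal magnitudes. We borrow their Schur complement bound. Joseph \cite{J} covered bounded signal-to-noise ratio with larger constants. Our stopping rule is of the type used in \cite{FR,J}. The ratio that defines $\ngr$ below appears in work of Fletcher, Rangan and Goyal \cite{FRG}, on a one-pass algorithm that is told the ranking of the coefficients.

For clean covariates and arbitrary estimators, the counting bound $\nc$ below comes from Wang, Wainwright and Ramchandran \cite{WWR} and Scarlett and Cevher \cite{SC}. The latter prove it sharp under further restrictions on the signal, and we use their information-density argument for its converse. The expression $\sqrt{\log p}+\sqrt{\log k}$ is familiar from the Gaussian sequence model \cite{BNST}. See \cite{NT} for its role in regression, and \cite{RTZ} for the sharp constant with very sparse signals.

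\subsection*{Contributions}

\begin{enumerate}
\item The threshold of OMP. We give a finite-sample guarantee for arbitrary magnitudes and for simultaneous noise and erasures (Theorem~\ref{thm:main}), and a converse with the same constant (Theorem~\ref{thm:conv}). With clean covariates these results address the three questions of \cite{FR}.

\item The threshold of the best estimator. Theorem~\ref{thm:it} gives it for Gaussian data, again for arbitrary magnitudes. Knowing the noise distribution does not lower it.

\item The two extensions conjectured in \cite{CC12}. Unknown sparsity costs nothing at leading order. The extension of oblivious support recovery to dependent columns is false, even for arbitrarily weak correlations (Proposition~\ref{prop:corr}).
\end{enumerate}

\subsection*{Paper Outline}

Section~\ref{sec:setup} defines the model and the thresholds. Section~\ref{sec:low} treats least squares on a known support. Section~\ref{sec:high} states the main results, and Section~\ref{sec:proofs} proves them. The concentration estimates are proved in the Appendix.

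\section{Problem Setup}\label{sec:setup}

The regressor $\beta\in\mathbb{R}^p$ has support $S$ of size $k$, with $1\le k\le p/2$. We observe
\[
y=X\beta+e\in\mathbb{R}^n,\qquad Z=M\odot(X+W),
\]
where $\odot$ is the entrywise product. We write $Z_j$ for a column, $Z_J$ for a set of columns, $P_J$ for the projection onto their span, and $P_J^\perp=\mathrm{Id}-P_J$. Unmarked norms are Euclidean or operator norms. A variable $Y$ is sub-Gaussian with parameter $\sigma$ if $\E e^{tY}\le e^{\sigma^2t^2/2}$ for all $t$.

\begin{defn}
Independent Sub-Gaussian Design Model: All entries of $X,W,e,M$ are independent. Those of $M$ are Bernoulli with mean $q=1-\rho>0$. Those of $X,W,e$ are centered, with variances $1,\sigma_w^2,\sigma_e^2$, and each is sub-Gaussian with parameter $K$ times its standard deviation.
\end{defn}

This model is assumed everywhere except in Proposition~\ref{prop:corr}. Up to a common rescaling by $\sqrt n$, the two models of \cite{CC12} are the cases $\rho=0$ and $\sigma_w=0$.

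For the analysis, label the columns so that $S=\{1,\dots,k\}$ and the magnitudes $b_j=|\beta_j|$ satisfy $b_1\le\dots\le b_k$. Put $B_j=b_1^2+\dots+b_j^2$ and
\[
\kappa=\frac{1-\rho}{1+\sigma_w^2},\qquad
\tau^2=\frac{(1+\sigma_w^2)\sigma_e^2+(\sigma_w^2+\rho)\|\beta\|^2}{1-\rho},\qquad
\mu=\sqrt{\frac{2\log p}{n}}.
\]
We call $\tau$ the effective noise level.

\begin{defn}
Thresholds: With all maxima over $1\le j\le k$, let
\[
\ns=\max_j\frac{2\tau^2(\sqrt{\log p}+\sqrt{\log j})^2}{b_j^2},\quad
\ngr=\max_j\frac{2(\tau^2+B_j)\log p}{b_j^2},\quad
\nc=\max_j\frac{2j\log(p/j)}{\log(1+B_j/\tau^2)}.
\]
Set $\nomp=\max\{\ns,\ngr\}$ and $\nit=\max\{\ns,\nc\}$.
\end{defn}

Below $\ns$, swapping a true column for a false one improves the fit. Below $\ngr$, a greedy step is misled by the coefficients not yet removed. Below $\nc$, there are too many supports to tell apart. Since $\tau^2\ge\frac{1-\kappa}{\kappa}\|\beta\|^2$ and $\ns\ge2\tau^2\log p/b_1^2$, we have
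\begin{equation}\label{eq:compare}
\kappa\,\ns\ge2(1-\kappa)k\log p,\qquad (1-\kappa)\ngr\le\ns.
\end{equation}

We use two side conditions, in which $C$ is a large constant:
\begin{align}
&n\kappa\ge C(k+\log p),\tag{A}\\
&\rho=0\quad\text{or}\quad n\tau^2\ge C\|\beta\|^2\log p.\tag{B}
\end{align}
Suppose that $k\to\infty$ and that $\kappa$ stays away from $1$. By \eqref{eq:compare}, both conditions then hold automatically for $n$ of order $\ns$ or larger.

\begin{defn}
Regular Gaussian Sequence: This is a sequence of problems with $p\to\infty$ and Gaussian $X,W,e$, in which (A) and (B) hold with $C\to\infty$. When $\rho>0$ we also require
\begin{equation}\label{eq:spread}
b_k^2\log n=o(q\tau^2).
\end{equation}
All parameters, including $\rho$ and $\sigma_w$, may vary along the sequence.
\end{defn}

Condition \eqref{eq:spread} says that no single erasure dominates the noise in a row. For equal magnitudes and fixed $\rho$, it holds if $k/\log n\to\infty$. Throughout, $\epsilon\in(0,1)$ is fixed.

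\section{The Low-Dimensional Problem}\label{sec:low}

Suppose that $S$ is known, and let
\[
\hat\beta=(1+\sigma_w^2)(Z_S^\top Z_S)^{-1}Z_S^\top y.
\]
The last steps of OMP depend on the smallest entries of $\hat\beta$. We therefore need a coordinatewise bound with the right constant.

\begin{thm}\label{thm:low}
For each $\delta>0$ there are $C,c>0$, depending only on $\delta$ and $K$, such that under (A) and (B), with probability at least $1-Cp^{-c}$,
\[
|\hat\beta_j-\beta_j|\le\tau\sqrt{\frac{2\log j}{n}}+\delta(b_j+\tau\mu)\qquad\text{for all }j\le k.
\]
Also, for $t\ge1$, $\|\hat\beta-\beta_S\|\le t\tau\sqrt{k/n}$ with probability at least $1-Cp^{-c}-Ct^{-2}$.
\end{thm}

\begin{rem}
With erasures only, $\hat\beta$ is least squares on the zero-filled matrix and uses no parameter of the model. Its $\ell^2$ bound reduces to the clean one as $\rho$ decreases.
\end{rem}

\section{The High-Dimensional Problem and Orthogonal Matching Pursuit}\label{sec:high}

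The selection rule is the one in \cite{CC12}. Ties are broken by a uniformly random order of the columns, drawn in advance.

\medskip
\noindent\textbf{Algorithm 1 (OMP).} Start from $I=\emptyset$ and $r=y$. At each step, add to $I$ an index $j\notin I$ that maximizes $|Z_j^\top r|$, and set $r=P_I^\perp y$. If $k$ is known, stop after $k$ steps. Otherwise stop as soon as
\begin{equation}\label{eq:stop}
\max_j|Z_j^\top r|\le\sqrt{\frac{(2+\epsilon)\log p}{np}}\;\|Z\|_F\,\|r\|.
\end{equation}
Output $I$.

\begin{thm}\label{thm:main}
There are $C,c>0$, depending only on $\epsilon$ and $K$, with the following property. Suppose that (A) holds and
\[
n\ge(1+\epsilon)\nomp.
\]
\begin{enumerate}
\item[(a)] If (B) holds, then with probability at least $1-Cp^{-c}$ the first $k$ steps select $S$, and rule \eqref{eq:stop} stops exactly then.
\item[(b)] The conclusion about the first $k$ steps remains true if (B) is replaced by $b_1\ge C\|\beta\|(\log p)/n$.
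\end{enumerate}
\end{thm}

\begin{thm}\label{thm:conv}
Consider a regular Gaussian sequence with $\nomp\ge c_0k\log p$ for some fixed $c_0>0$. If $n\le(1-\epsilon)\nomp$, then with probability tending to one OMP selects an index outside $S$ within its first $k$ steps.
\end{thm}

\begin{rem}
(1) The converse holds for each given regressor, not only for a worst case. Its hypothesis $\nomp\ge c_0k\log p$ is automatic if $\kappa$ stays away from $1$, or if $b_k/b_1$ is bounded. (2) For clean covariates and $k=p^\gamma$ coefficients of magnitude $b$, the threshold is
\[
2\log p\cdot\max\{k+\sigma_e^2/b^2,\ (1+\sqrt\gamma)^2\sigma_e^2/b^2\}.
\]
In particular the constant $2$ of \cite{FR} is necessary.
\end{rem}

For comparison with \cite{CC12}, note that $\ngr\le2(k+\tau^2/b_1^2)\log p$ and $\ns\le8\tau^2\log p/b_1^2$. Hence $n\ge3k\log p$ and $b_1\ge3\tau\sqrt{(\log p)/n}$ together imply $n\ge\frac98\nomp$. This gives the next two corollaries, whose constants depend only on $K$.

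\subsection{Guarantees for Additive Noise}

\begin{cor}
Let $\rho=0$. OMP recovers $S$ with probability at least $1-Cp^{-c}$ if $n\ge C(1+\sigma_w^2)k\log p$ and
\[
b_1\ge3\sqrt{\sigma_w^2\|\beta\|^2+(1+\sigma_w^2)\sigma_e^2}\,\sqrt{\frac{\log p}{n}}.
\]
\end{cor}

\begin{rem}
The statement in \cite{CC12} asks for $b_1\ge16(\sigma_w\|\beta\|+\sigma_e)\sqrt{(\log p)/n}$, and its proof uses a further factor $\sqrt{1+\sigma_w^2}$. That factor is not needed on the first term. By Theorem~\ref{thm:it}(b), it is needed on the second.
\end{rem}

\subsection{Guarantees for Missing Data}

\begin{cor}
Let $\sigma_w=0$. The first $k$ steps of OMP select $S$ with probability at least $1-Cp^{-c}$ if $n\ge Ck\log p/(1-\rho)$ and
\[
b_1\ge3\sqrt{\frac{\rho\|\beta\|^2+\sigma_e^2}{1-\rho}}\sqrt{\frac{\log p}{n}}+C\|\beta\|\frac{\log p}{n}.
\]
The last term can be omitted if $\rho=0$ or $n\rho\ge C\log p$.
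\end{cor}

\begin{rem}
The corresponding bound in \cite{CC12} is $\frac{16}{1-\rho}(\|\beta\|+\sigma_e)\sqrt{(\log p)/n}$. As noted there, it does not approach the clean bound for small $\rho$.
\end{rem}

\subsection{Limits for Arbitrary Estimators}

\begin{thm}\label{thm:it}
Consider a regular Gaussian sequence with $\tau>0$.
\begin{enumerate}
\item[(a)] If $n\ge(1+\epsilon)\nit$, then $S$ can be recovered with probability tending to one. The exhaustive search $\arg\min_{|T|=k}\|P_T^\perp y\|$ does so when $q\ge\epsilon/4$, and OMP does so when $q<\epsilon/4$.
\item[(b)] If $n\le(1-\epsilon)\nit$ and the coordinates of $\beta$ are permuted uniformly at random, then every estimator finds the support with probability tending to zero. This holds even if it is given the nonzero values and all noise parameters.
\end{enumerate}
\end{thm}

\begin{rem}
(1) By \eqref{eq:compare}, OMP is within a factor $1/(1-\kappa)$ of the optimum. It attains the optimum whenever $\ns\ge\ngr$. (2) In the setting of \eqref{eq:flat}, the terms of $\nc$ with $j=o(k)$ are at most $(1+o(1))\ns$, and the others are asymptotically largest at $j=k$. This gives \eqref{eq:flat}. (3) We do not determine how much of the range between $\nit$ and $\nomp$ can be reached in polynomial time.
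\end{rem}

\subsection{Dependent Columns}

Now let the rows of $X$ be independent $N(0,\Sigma_x)$ vectors. Methods that use the noise covariance can still recover the support \cite{LW17}. The oblivious guarantee, however, is lost.

\begin{prop}\label{prop:corr}
Let $p\ge3$, $k=2$ and $0<\delta\le1/4$. In each of the following examples, all correlations between columns are at most $2\delta$ in absolute value.
\begin{enumerate}
\item[(a)] There are two Gaussian additive-noise models with different supports and the same law of $(Z,y)$. So no estimator that uses only $(Z,y,k)$ succeeds on both with probability above $1/2$, for any $n$.
\item[(b)] For each $\rho\in(0,1)$ there is a missing-data model on which OMP fails with probability tending to one as $n\to\infty$.
\end{enumerate}
\end{prop}

Part (a) is a sparse instance of the classical non-identifiability of Gaussian errors-in-variables models \cite{Rei}.

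\section{Proofs}\label{sec:proofs}

Put $s=\sqrt{1+\sigma_w^2}$, $N=nq$ and $U=(X+W)/s$. Rescaling $Z$ or $y$ affects neither OMP, nor \eqref{eq:stop}, nor exhaustive search. We replace $Z$ by $Z/s=M\odot U$ and $y$ by $sy$. Then $\hat\beta$ is ordinary least squares, and
\[
y=Z\beta+\xi,\qquad \xi=se+\sum_{j\in S}\beta_j\zeta_j,\qquad \zeta_j=sX_j-Z_j.
\]
The entry $\zeta_{ij}$ equals $sX_{ij}$ if $M_{ij}=0$, and $(\sigma_w^2X_{ij}-W_{ij})/s$ otherwise. Given $M$, it is uncorrelated with $Z_{ij}$. Given $M$, the entry $\xi_i$ has variance $\omega_i$ and sub-Gaussian parameter $K\sqrt{\omega_i}$, where
\[
\omega_i=s^2\sigma_e^2+\sigma_w^2\|\beta\|^2+\sum_j\beta_j^2(1-M_{ij}).
\]
Thus $\E\omega_i=q\tau^2$ and $\E\|\xi\|^2=N\tau^2$.

The letter $A$ denotes constants that depend only on $K$. We take $\eta$ small in terms of $\epsilon$ and $K$, and then $C$ large in terms of $\eta$ and $K$. Along a regular sequence we may let $\eta\to0$ slowly.

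The three lemmas below and the proof of Theorem~\ref{thm:low} use $\tau$ only as an upper bound. They hold for any positive $\tau$ that is at least the true value and satisfies (B). The lemmas also allow $k=0$.

\subsection{Supporting Concentration Results}

\begin{lem}\label{lem:gram}
For every fixed set $J$ and $\delta\in(0,1)$,
\[
\PP\big(\|Z_J^\top Z_J/N-\mathrm{Id}\|>\delta\big)\le2\cdot9^{|J|}e^{-\delta^2N/A}.
\]
Under (A) and (B), with probability at least $1-Ap^{-4}$,
\begin{equation}\label{eq:good}
\|Z_S^\top Z_S/N-\mathrm{Id}\|\le\eta,\qquad
\big|\|\xi\|^2-\E\|\xi\|^2\big|\le\eta N\tau^2,\qquad
\|Z_S^\top\xi\|\le\eta N\sqrt q\,\tau.
\end{equation}
\end{lem}

The next lemma says that a false column meets any residual with the Gaussian constant, whatever $K$ and $q$ are.

\begin{lem}\label{lem:fresh}
Assume (A) and (B). Let $v\in\mathbb{R}^k$ and $V\ge\tau^2$ be functions of $(Z_S,\xi)$. Put $a=\xi+Z_Sv$ and $\mathcal E=\{\|v\|\le2\sqrt{qV}\}$.
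\begin{enumerate}
\item[(a)] For $f\notin S$ and $0<\ell\le3\log p$,
\[
\PP\Big(\mathcal E,\ |Z_f^\top a|>\sqrt{2q\ell}\,\|a\|+A\eta N\mu\sqrt V\Big)\le2e^{-\ell}+Ap^{-4}.
\]
\item[(b)] For Gaussian data, as $p\to\infty$ with $\eta$ fixed,
\[
\PP\Big(\mathcal E,\ \max_{f\notin S}|Z_f^\top a|<\sqrt{2q\log p}\,\|a\|-A\eta N\mu\sqrt V\Big)\to0.
\]
\end{enumerate}
\end{lem}

These two lemmas are proved in the Appendix. The third is deterministic.

\begin{lem}\label{lem:res}
Suppose \eqref{eq:good} holds. Let $I\subseteq S$, $R=S\setminus I$, $V=\tau^2+\|\beta_R\|^2$ and $r=P_I^\perp y$. Then $r=\xi+Z_Sv$ with $\|v\|\le2\sqrt{qV}$, and
\[
\|Z_R^\top r/N-\beta_R\|\le A\eta\sqrt V,\qquad
\big|\|r\|^2-\E\|\xi\|^2-N\|\beta_R\|^2\big|\le A\eta NV.
\]
\end{lem}

\begin{proof}
We have $\|\beta_R\|^2\le2qV$. This is clear for $q\ge1/2$, and otherwise $\|\beta\|^2\le q\tau^2/\rho\le2q\tau^2$. The vector $v$ is given by
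\[
v_R=\beta_R,\qquad v_I=-(Z_I^\top Z_I)^{-1}Z_I^\top(Z_R\beta_R+\xi).
\]
By \eqref{eq:good}, $\|v_I\|\le2\eta(\|\beta_R\|+\sqrt q\tau)\le5\eta\sqrt{qV}$. Now expand $Z_R^\top(\xi+Z_Sv)$ and $\|\xi+Z_Sv\|^2$, and apply \eqref{eq:good} to each term.
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}

If $\tau=0$ then $\xi=0$, and $\hat\beta=\beta_S$ whenever $Z_S$ has full rank. So let $\tau>0$. Fix $j\le k$, and put $J=S\setminus\{j\}$ and $\xi^\circ=\xi-\beta_j\zeta_j$. Then
\[
\hat\beta_j-\beta_j=\frac{Z_j^\top P_J^\perp\xi^\circ+\beta_jZ_j^\top P_J^\perp\zeta_j}{\|P_J^\perp Z_j\|^2}.
\]
By \eqref{eq:good}, the denominator is at least $(1-\eta)N$.

The vector $\xi^\circ$ is the noise in the model with $\beta_j$ set to zero. In that model $Z_j$ is a false column, and $\tau$ is still a valid upper bound. Apply Lemma~\ref{lem:res} to that model with $I=J$, and then Lemma~\ref{lem:fresh}(a) with $\ell=\log j+\eta^2\log p$. Except with probability $2p^{-\eta^2}/j+Ap^{-4}$,
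\[
|Z_j^\top P_J^\perp\xi^\circ|/N\le\tau\sqrt{2(\log j)/n}+A\eta\tau\mu.
\]

Next, $|Z_j^\top P_J^\perp\zeta_j|\le|Z_j^\top\zeta_j|+\|P_JZ_j\|\,\|P_J\zeta_j\|$. The summands of $Z_j^\top\zeta_j$ are independent and centered, with $m$th absolute moments at most $q(Ams)^m$. By Bernstein's inequality \eqref{eq:bern}, $|Z_j^\top\zeta_j|\le\eta N$ except with probability $2e^{-\eta^2n\kappa/A}$.

The vectors $Z_j$ and $\zeta_j$ are independent of $P_J$. Each has independent entries, with parameters $K$ and $Ks$ respectively. A $\frac12$-net of the unit sphere in the range of $P_J$ gives
\[
\|P_JZ_j\|\,\|P_J\zeta_j\|\le As(k+\log p)\le\eta N,
\]
except with probability $Ap^{-4}$. Summing the failure probabilities over $j$, and taking $\eta$ small in terms of $\delta$, proves the first claim.

For the second, Cauchy--Schwarz given $M$ yields $\E(Z_{ij}\xi_i)^2\le A\,\E[M_{ij}\omega_i]\le Aq^2\tau^2$. So $\E\|Z_S^\top\xi/N\|^2\le Ak\tau^2/n$. Markov's inequality and \eqref{eq:good} finish the proof. \qed

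\medskip
We record a consequence. If $n\ge(1+\epsilon)\ns$, then $b_j\ge\sqrt{1+\epsilon}\,\tau(\mu+\sqrt{2(\log j)/n})$ for all $j$. Hence, with probability at least $1-Cp^{-c}$,
\begin{equation}\label{eq:min}
\min_{j\le k}|\hat\beta_j|\ge(\sqrt{1+\epsilon}-A\eta)\,\tau\mu.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Assume first that $\tau>0$ and that (B) holds. Condition on the tie-breaking order. The oracle runs OMP on the columns in $S$ alone. After $t$ steps, let $I_t$ be its selected set, and put
\[
R_t=S\setminus I_t,\qquad r_t=P_{I_t}^\perp y,\qquad V_t=\tau^2+\|\beta_{R_t}\|^2,\qquad H_t=\max_{l\in R_t}|Z_l^\top r_t|/N,
\]
with $H_k=0$. All of these are functions of $(Z_S,\xi)$. OMP follows the oracle as long as $|Z_f^\top r_t|<NH_t$ for every $f\notin S$.

Work on the events \eqref{eq:good} and \eqref{eq:min}. For $t\le t'$ we have $\|r_t-r_{t'}\|^2=\|r_t\|^2-\|r_{t'}\|^2$. So Lemma~\ref{lem:res} gives
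\begin{equation}\label{eq:energy}
\|r_t\|^2\le(1+A\eta)NV_t,\qquad
\big|\|r_t-r_{t'}\|^2-N(V_t-V_{t'})\big|\le A\eta NV_t.
\end{equation}
Let $0<\alpha\le1$. If $l\in R_t$ and $b_l>(1+\alpha)H_t$, then $b_l\le(2/\alpha)|Z_l^\top r_t/N-\beta_l|$. The same lemma therefore gives
\begin{equation}\label{eq:heavy}
\sum_{l\in R_t:\ b_l>(1+\alpha)H_t}b_l^2\le A\eta^2\alpha^{-2}V_t.
\end{equation}

\paragraph{The true columns.} We claim that
\begin{equation}\label{eq:true}
H_t\ge(\sqrt{1+\epsilon}-A\sqrt\eta)\,\mu\sqrt{V_t}\qquad\text{for all }t<k.
\end{equation}
Write $R=R_t$, and suppose first that $\|\beta_R\|^2\le\sqrt\eta\,V_t$. Since $y-Z_S\hat\beta$ is orthogonal to $Z_S$,
\[
Z_R^\top r_t=(Z_R^\top P_{I_t}^\perp Z_R)\hat\beta_R.
\]
The matrix here is a Schur complement of $Z_S^\top Z_S$, so its eigenvalues are at least $(1-\eta)N$. Thus
\[
H_t\ge(1-\eta)\|\hat\beta_R\|/\sqrt{|R|}\ge(1-\eta)\min_j|\hat\beta_j|.
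\]
Now \eqref{eq:min} and $\tau^2\ge(1-\sqrt\eta)V_t$ give \eqref{eq:true}.

Suppose instead that $\|\beta_R\|^2>\sqrt\eta\,V_t$. With $\alpha=\sqrt\eta$, the sum in \eqref{eq:heavy} is at most $A\eta V_t<\|\beta_R\|^2$. So some index $j\le k$ has $b_j\le(1+\sqrt\eta)H_t$. For the largest such $j$,
\[
(1-A\eta)V_t\le\tau^2+B_j\le\frac{b_j^2}{(1+\epsilon)\mu^2}\le\frac{(1+\sqrt\eta)^2H_t^2}{(1+\epsilon)\mu^2}.
\]
The middle inequality is $n\ge(1+\epsilon)\ngr$. This proves \eqref{eq:true}.

\paragraph{The false columns.} Lemma~\ref{lem:fresh}(a) with $\ell=3\log p$ and a union bound show that, except with probability $A/p$,
\begin{equation}\label{eq:crude}
|Z_f^\top r_t|\le2N\mu\sqrt{V_t}\qquad\text{for all }f\notin S,\ t\le k.
\end{equation}
Call $t$ \emph{critical} if $H_t\le2\mu\sqrt{V_t}$. In particular $k$ is critical. At the other times \eqref{eq:crude} suffices. At critical times a union bound over all $t$ would lose the constant. We avoid it by showing that the residual then moves slowly.

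Let $\Delta=\lfloor\eta^2q/\mu^2\rfloor$. The first \emph{anchor} is the first critical time. After an anchor $t$, the next one is the first critical time greater than $t+\Delta$. By (A), the number of anchors is at most
\[
1+\frac{k\mu^2}{\eta^2q}=1+\frac{2k\log p}{\eta^2N}\le1+\log p.
\]
The anchors are functions of $(Z_S,\xi)$. Apply Lemma~\ref{lem:fresh}(a) to each of them with $\ell=(1+\eta)\log p$. Except with probability $Ap^{-\eta}\log p$, every anchor $t$ and every $f\notin S$ satisfy
\begin{equation}\label{eq:false}
|Z_f^\top r_t|\le(1+A\eta)N\mu\sqrt{V_t}.
\end{equation}

Each critical time $t'$ has an anchor $t$ with $t\le t'\le t+\Delta$. We have $r_t-r_{t'}=P_{I_{t'}}r_t$. The vector $Z_{I_{t'}}^\top r_t$ has at most $\Delta$ nonzero entries, each at most $NH_t$ in size. Hence
\[
\|r_t-r_{t'}\|^2\le\frac{\Delta N^2H_t^2}{(1-\eta)N}\le8\eta^2qNV_t.
\]
By \eqref{eq:energy}, $V_{t'}\ge(1-A\eta)V_t$. The column $Z_f$ is independent of $r_t-r_{t'}$ and has independent entries with parameter $K$. So, except with probability $2p^{-4}$ for each pair $(f,t')$,
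\[
|Z_f^\top(r_t-r_{t'})|\le K\sqrt{8\log p}\,\|r_t-r_{t'}\|\le A\eta N\mu\sqrt{V_t}.
\]
Therefore \eqref{eq:false} holds at every critical time, with a larger $A$. Together with \eqref{eq:true} and \eqref{eq:crude}, this shows that OMP follows the oracle for $k$ steps.

\paragraph{Stopping.} Lemma~\ref{lem:gram}, applied to single columns, gives $|\,\|Z\|_F^2/(pN)-1|\le\eta$ except with probability $A/p$. The right side of \eqref{eq:stop} is then at most $(\sqrt{1+\epsilon/2}+A\eta)N\mu\sqrt{V_t}$. By \eqref{eq:true}, the rule does not stop at any $t<k$.

At $t=k$, Lemma~\ref{lem:res} and $\E\|\xi\|^2=N\tau^2$ show that the right side of \eqref{eq:stop} is at least $(\sqrt{1+\epsilon/2}-A\eta)N\mu\tau$. By \eqref{eq:false} and $Z_S^\top r_k=0$, the rule stops.

\paragraph{The remaining cases.} Only the preceding paragraph used the exact value of $\tau$. If $\tau=0$, run the argument with a sufficiently small positive $\tau$ and with margin $3\epsilon/4$ in \eqref{eq:true}. The rule stops at time $k$ because $r_k=0$. This proves (a).

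For (b), let $C_0$ be the constant obtained above for $\epsilon/2$. Increase $\tau^2$ by $C_0\|\beta\|^2(\log p)/n$, so that (B) holds with $C_0$. This increases $\nomp$ by at most
\[
\frac{8C_0\|\beta\|^2\log^2p}{nb_1^2}\le\frac{8C_0}{C^2}\,n.
\]
For large $C$ we still have $n\ge(1+\epsilon/2)\nomp$, and the argument for the first $k$ steps applies. \qed

\subsection{Proof of Theorem \ref{thm:conv}}

The success probability of OMP does not change when the coordinates of $\beta$ are permuted. So if $n\le(1-\epsilon/2)\ns$, the result follows from Theorem~\ref{thm:it}(b), which is proved independently below.

Otherwise $\nomp=\ngr$ and $\ns\le(1-\epsilon/2)\ngr$. Let $j$ attain $\ngr$, and put $b=b_j$ and $V_*=\tau^2+B_j$. Since $\tau^2/V_*\le\ns/\ngr$, the hypotheses give
\begin{equation}\label{eq:star}
b^2\le(1-\epsilon)\mu^2V_*,\qquad B_j\ge\epsilon V_*/2,\qquad kb^2\le2V_*/c_0.
\end{equation}
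If $\tau=0$, we first replace it by a positive number that is $o(b_1)$, and \eqref{eq:star} still holds. We use the oracle path, for which \eqref{eq:energy} and \eqref{eq:heavy} hold with $\eta\to0$.

Call the indices $1,\dots,j$ \emph{small}. We show that the oracle selects few of them before $H_t$ has fallen to about $b$. Fix a small $\alpha>0$. For $i\ge0$ put
\[
x_i=(1+\epsilon/4)(1+\alpha)^ib,\qquad t_i=\min\{t\le k:H_t\le x_i\},\qquad G_i=\tau^2+\sum_{l:\ b_l\le x_{i+2}}b_l^2.
\]
The windows $t_{i+1}\le t<t_i$ partition the steps before $t_0$. Suppose window $i$ has $m_i$ steps, of which $u_i$ select a small index.

At time $t_{i+1}$, by \eqref{eq:heavy}, the remaining coefficients larger than $x_{i+2}$ have total squared size $o(V_{t_{i+1}})$. In particular $V_{t_{i+1}}\le2G_i$. Each step in the window lowers $\|r_t\|^2$ by at least $NH_t^2/(1+\eta)\ge Nx_i^2/(1+\eta)$. By \eqref{eq:energy}, uniformly in $i$,
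\[
m_ix_i^2\le V_{t_{i+1}}-V_{t_i}+o(G_i)\le u_ib^2+(m_i-u_i)x_{i+2}^2+o(G_i).
\]
Divide by $x_{i+2}^2$, and use $1-b^2/x_{i+2}^2\ge\epsilon/4$ and $1-x_i^2/x_{i+2}^2\le4\alpha$. This gives
\[
\tfrac{\epsilon}{4}\,u_i\le4\alpha m_i+o(G_i/x_{i+2}^2).
\]
We have $\sum_im_i\le k$. Summing a geometric series for each term of $G_i$ gives
\[
\sum_iG_i/x_{i+2}^2\le(1+1/\alpha)(k+\tau^2/b^2).
\]
By \eqref{eq:star}, if $\alpha$ is small in terms of $\epsilon$ and $c_0$, then
\[
b^2\sum_iu_i\le\Big(\frac{32\alpha}{c_0\epsilon}+o(1)\Big)V_*\le\frac{\epsilon}{8}V_*.
\]

Since $B_j\ge\epsilon V_*/2$, a small index remains at time $t_0$. So $t_0<k$. Moreover $V_{t_0}\ge(1-\epsilon/8)V_*$, and therefore
\[
H_{t_0}^2\le(1+\epsilon/4)^2(1-\epsilon)\mu^2V_*\le(1-\epsilon/4)\mu^2V_{t_0}.
\]
The time $t_0$ is a function of $(Z_S,\xi)$, and $\|r_{t_0}\|^2=(1+o(1))NV_{t_0}$ by Lemma~\ref{lem:res}. Lemma~\ref{lem:fresh}(b) now gives, with probability tending to one,
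\[
\max_{f\notin S}|Z_f^\top r_{t_0}|\ge(1-o(1))N\mu\sqrt{V_{t_0}}>NH_{t_0}.
\]
If OMP has selected no false index before time $t_0$, it selects one then. \qed

\subsection{Proof of Theorem \ref{thm:it}}

For Gaussian data, given $M$, the vector $\xi$ is independent of $Z$ and has independent $N(0,\omega_i)$ entries. The random summands of $\omega_i$ are bounded by $b_k^2$, and
\[
\operatorname{Var}\omega_i\le\rho b_k^2\|\beta\|^2\le b_k^2q\tau^2.
\]
By Bernstein's inequality and \eqref{eq:spread}, with probability tending to one,
\begin{equation}\label{eq:omega}
\omega_i=(1+o(1))\,q\tau^2\qquad\text{uniformly in }i\le n.
\end{equation}
For $\rho=0$ this holds exactly.

\paragraph{Part (a).} If $q<\epsilon/4$, then \eqref{eq:compare} gives $n\ge(1+\epsilon/2)\nomp$, and Theorem~\ref{thm:main} applies. So let $q\ge\epsilon/4$. For a candidate $T\ne S$ of size $k$, put $D=S\setminus T$, $F=T\setminus S$ and $m=|D|=|F|$. Let $r=P_S^\perp y$. We must show that $\|P_T^\perp y\|>\|r\|$ for all such $T$. Fix $\alpha>0$, small in terms of $\epsilon$.

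\emph{Candidates with $\|\beta_D\|^2\le\alpha\tau^2$.} Here $m\le\alpha\tau^2/b_1^2\le\alpha n/(2\log p)$, so there are at most $2e^{\alpha n/2}$ possible sets $F$. Put $\delta=\epsilon/8$. We have $N\ge\epsilon n/4$ and $k=o(n)$. By Lemma~\ref{lem:gram}, for small $\alpha$, all the matrices $Z_{S\cup F}^\top Z_{S\cup F}$ have eigenvalues at least $(1-\delta)N$, with probability tending to one.

Extend $\hat\beta$ by zeros. For any $v$ supported on $T$,
\begin{align*}
\|y-Zv\|^2-\|r\|^2&=\|Z(\hat\beta-v)\|^2-2v_F^\top Z_F^\top r\\
&\ge(1-\delta)N\big(\|\hat\beta_D\|^2+\|v_F\|^2\big)-2\|v_F\|\,\|Z_F^\top r\|\\
&\ge(1-\delta)N\|\hat\beta_D\|^2-\frac{\|Z_F^\top r\|^2}{(1-\delta)N}.
\end{align*}
Lemmas~\ref{lem:fresh}(a) and~\ref{lem:res} give $\max_{f\notin S}|Z_f^\top r|\le(1+o(1))N\mu\tau$. With \eqref{eq:min}, the last line is at least
\[
mN\mu^2\tau^2\big[(1-\delta)(1+\epsilon)-(1-\delta)^{-1}-o(1)\big]>0.
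\]

\emph{Candidates with $\|\beta_D\|^2>\alpha\tau^2$.} Now let $\delta>0$ be small in terms of $\alpha$ and $\epsilon$. Put $V=\tau^2+\|\beta_D\|^2$ and $g=Z_D\beta_D+\xi$, so that $P_T^\perp y=P_T^\perp g$. Given $M$ and the columns outside $D$, the entries of $g$ are independent centered Gaussians with variances
\[
\omega_i^D=\omega_i+\sum_{l\in D}\beta_l^2M_{il}.
\]
Let $\varphi_D$ be the conditional density of $g$.

The $\omega_i^D$ are i.i.d., with mean $qV$ and variance at most $\operatorname{Var}\omega_i=o(q^2\tau^4)$. Also $\omega_i^D\ge\max\{\omega_i,\|\beta_D\|^2\}\ge qV/4$ on the event \eqref{eq:omega}. Clip $\log(\omega_i^D/(qV))$ to $[-\log4,0]$. The clipped variables have mean $o(1)$, and on \eqref{eq:omega} they are no larger than the original ones. By Hoeffding's inequality their sum is at least $-\delta n$, except with probability $e^{-\delta^2n/A}$. The $\chi^2_n$ variable $\sum_ig_i^2/\omega_i^D$ is at least $(1-\delta)n$, with the same exceptional probability.

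There are only $2^k=e^{o(n)}$ sets $D$. Using also \eqref{eq:good}, with probability tending to one we have, for all $D$,
\begin{equation}\label{eq:typical}
\varphi_D(g)\le(2\pi eqV)^{-n/2}e^{\delta n},\qquad \|g\|^2\le2NV,\qquad \|r\|^2\le(1+\delta)N\tau^2.
\end{equation}

Fix $T$ and a $k$-dimensional space that contains the span of $Z_T$. If \eqref{eq:typical} holds and $\|P_T^\perp y\|\le\|r\|$, then $g$ lies in a product of two balls. One has dimension $k$ and squared radius $2NV$. The other has dimension $n-k$ and squared radius $(1+\delta)N\tau^2$. A $d$-dimensional ball of radius $x$ has volume at most $(2\pi ex^2/d)^{d/2}$. Multiplying the volume by the density bound, this event has probability at most
\[
(\tau^2/V)^{(n-k)/2}e^{2\delta n}
\]
for large $p$.

Given $D$, the number of choices of $F$ is at most
\[
(ep/m)^m\le e^k(V/\tau^2)^{n/(2+2\epsilon)},
\]
because $n\ge(1+\epsilon)\nc$ and $\|\beta_D\|^2\ge B_m$. The total probability is therefore at most
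\[
(2e)^k\exp\Big(2\delta n-\Big[\frac{n-k}{2}-\frac{n}{2+2\epsilon}\Big]\log(1+\alpha)\Big)\to0.
\]

\paragraph{Part (b), when $n\le(1-\epsilon)\ns$.} Let $j$ attain $\ns$. For $l\le j$, put $a_l=b_l\sqrt n/\tau$, so that
\begin{equation}\label{eq:al}
a_l\le\sqrt{1-\epsilon}\,\big(\sqrt{2\log p}+\sqrt{2\log j}\big).
\end{equation}
Consider the alternative in which $\beta_l$ is moved to a position $f\notin S$. Put
\[
d=\beta_l(Z_f-Z_l),\qquad \omega_i'=\omega_i+b_l^2(M_{il}-M_{if}),\qquad \theta_i=\omega_i/\omega_i'-1.
\]
The log-likelihood ratio of this alternative to the truth is
\[
\Lambda_{lf}=\sum_i\frac{\xi_id_i-d_i^2/2}{\omega_i'}+\frac12\sum_i\Big[\log(1+\theta_i)-\theta_i\frac{\xi_i^2}{\omega_i}\Big].
\]

The following estimates hold simultaneously for all $(l,f)$, with probability tending to one. Since $N/\log p\to\infty$, each column has $(1+o(1))N$ observed entries. Since $b_l^2/(q\tau^2)=a_l^2/N\to0$, \eqref{eq:omega} holds for $\omega'$ as well. So $\theta$ has at most $3N$ nonzero entries, each at most $2a_l^2/N$ in size. By Bernstein's inequality given $M$, the second sum is
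\[
O\big(\|\theta\|^2+\|\theta\|\sqrt{\log p}+\|\theta\|_\infty\log p\big)=o(a_l^2).
\]
By Lemma~\ref{lem:gram} for pairs of columns, $\|d\|^2/(q\tau^2)=(2+o(1))a_l^2$. Given $(Z,M)$, replacing $\omega_i'$ by $q\tau^2$ changes $\sum_i\xi_id_i/\omega_i'$ by a centered Gaussian of variance $o(a_l^2)$. Therefore
\begin{equation}\label{eq:llr}
\Lambda_{lf}=a_l\Big[\operatorname{sgn}(\beta_l)(\Gamma_f-\Gamma_l)-a_l+o(\sqrt{\log p})\Big],
\qquad \Gamma_h=\frac{Z_h^\top\xi}{\sqrt{qN}\,\tau}.
\end{equation}

Given $(M,\xi)$, the variables $\Gamma_1,\dots,\Gamma_p$ are independent centered Gaussians. Their variances $\|M_h\odot\xi\|^2/(qN\tau^2)$ are uniformly $1+o(1)$, by \eqref{eq:omega} and the chi-square tail bound. So some $l\le j$ has
\[
-\operatorname{sgn}(\beta_l)\Gamma_l\ge\sqrt{2\log j}-o(\sqrt{\log p}).
\]
For any fixed $m$, at least $m$ indices $f\notin S$ have $\operatorname{sgn}(\beta_l)\Gamma_f\ge(1-o(1))\sqrt{2\log p}$. By \eqref{eq:al} and \eqref{eq:llr}, these $m$ alternatives are all more likely than the truth.

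A \emph{placement} is an injection $\pi:\{1,\dots,k\}\to\{1,\dots,p\}$ that gives the positions of the coefficients. Let $L_\pi$ be the density of $y$ given $(Z,M)$ under $\pi$, taken to be zero if that law is degenerate. Call $\pi$ \emph{beaten} if $L_\pi>0$ and at least $m$ moves of one coefficient to a free position do not decrease it. We have shown that the true placement is beaten with probability tending to one.

Fix the data and the output $\hat S$ of the estimator. Any placement arises by such a move from at most one placement with range $\hat S$. Hence
\[
\sum_{\pi\text{ beaten, with range }\hat S}L_\pi\le\frac1m\sum_{\pi'}L_{\pi'}.
\]
Integrate over the data and divide by the number of placements. The success probability is at most $1/m+o(1)$, and $m$ is arbitrary.

\paragraph{Part (b), when $n\le(1-\epsilon)\nc$.} Let $j$ attain $\nc$, and put $V=\tau^2+B_j$. If $B_j\le\epsilon\tau^2/2$, then $\log(1+x)\ge x/(1+x)$ gives $\nc\le(1+\epsilon/2)\ns$. The previous case then applies with $\epsilon/2$. So assume $V/\tau^2>1+\epsilon/2$.

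Reveal the positions of $\beta_{j+1},\dots,\beta_k$, and let $g$ be $y$ minus their contribution to $Z\beta$. Let $Q$ be the law under which $(Z,M)$ is unchanged and $g$ is an independent $N(0,qV\,\mathrm{Id})$ vector. By \eqref{eq:good}, $\|g\|^2=(1+o(1))NV$ under the true law. With \eqref{eq:omega}, the log-likelihood ratio of the true law to $Q$ is
\[
\frac12\sum_i\Big[\log\frac{qV}{\omega_i}-\frac{\xi_i^2}{\omega_i}+\frac{g_i^2}{qV}\Big]=\frac n2\log\frac{V}{\tau^2}+o(n),
\]
with probability tending to one. Under $Q$ the data are independent of the support, which is uniform over $\binom{p-k+j}{j}\ge(p/(2j))^j$ sets. Changing measure, the success probability is at most
\[
o(1)+\exp\Big(\frac n2\log\frac V{\tau^2}+o(n)-j\log\frac p{2j}\Big).
\]
This tends to zero, because $j\log(p/j)\ge\frac{n}{2(1-\epsilon)}\log(V/\tau^2)$ and $j=o(n)$. \qed

\subsection{Proof of Proposition \ref{prop:corr}}

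Vectors below are padded with zeros, and $\Sigma$ is padded with an identity block. For (a), let
\[
\Sigma=\begin{pmatrix}1+3\delta^2&-\delta&2\delta\\-\delta&1&0\\2\delta&0&1\end{pmatrix},
\]
which is positive definite. The two models are
\begin{align*}
\Sigma_x&=\Sigma,&\sigma_w^2&=2,&\beta&=(2,\delta,0),&\sigma_e^2&=1;\\
\Sigma_x&=\Sigma+\mathrm{Id},&\sigma_w^2&=1,&\beta&=(1,0,\delta),&\sigma_e^2&=3.
\end{align*}
In both, a row $(z,y_i)$ of the data is centered Gaussian with
\[
\operatorname{Cov}(z)=\Sigma+2\,\mathrm{Id},\qquad \operatorname{Cov}(z,y_i)=(2+5\delta^2,-\delta,4\delta),\qquad \operatorname{Var}y_i=5+9\delta^2.
\]

For (b), take columns of unit variance whose only nonzero correlation is $\delta$, between columns $1$ and $3$. Let $\beta=(1,\rho\delta/2,0)$. As $n\to\infty$, $Z^\top y/n\to q(1,\rho\delta/2,\delta)$. So OMP selects column $1$, and its fitted coefficient tends to $1$. At the next step $Z_2^\top r/n\to q\rho\delta/2$, while $Z_3^\top r/n\to q\delta-q^2\delta=q\rho\delta$. OMP therefore selects column $3$. \qed

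\appendix

\section{Proof of Supporting Concentration Results}

We use Bernstein's inequality in the following form \cite[Theorem 2.10]{BLM}. If $Y_i$ are independent and $\sum_i\E|Y_i|^m\le\frac{m!}{2}\sigma^2h^{m-2}$ for all integers $m\ge2$, then
\begin{equation}\label{eq:bern}
\PP\Big(\Big|\sum_i(Y_i-\E Y_i)\Big|>\sigma\sqrt{2\ell}+h\ell\Big)\le2e^{-\ell}.
\end{equation}
We also use that the unit ball and the unit sphere in $\mathbb{R}^d$ have $\delta$-nets with at most $(1+2/\delta)^d$ points.

Let $\|v\|\le1$. Given $M$, the entry $(Zv)_i$ has sub-Gaussian parameter $K(\sum_jv_j^2M_{ij})^{1/2}$. The sum in parentheses lies in $[0,1]$ and has mean at most $q$. Also $\omega_i\le L^2:=q\tau^2+\|\beta\|^2\mathbf 1_{\{\rho>0\}}$ and $\E\omega_i\le q\tau^2$. Hence, for $m\ge2$,
\begin{equation}\label{eq:mom}
\E|(Zv)_i|^m\le q(Am)^{m/2},\qquad \E\xi_i^{2m}\le q\tau^2L^{2m-2}(Am)^m.
\end{equation}
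If $q=1$ or $q\le1/2$, then $L^2\le3q\tau^2$. Using (A) in this case, and both (A) and (B) otherwise, we get
\begin{equation}\label{eq:L}
L^2\log p\le5qN\tau^2/C.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:gram}]
For a unit vector $v$, apply \eqref{eq:bern} to $Y_i=(Z_Jv)_i^2$, with $\E Y_i=q$, $\sigma^2=AN$ and $h=A$. A $\frac14$-net of the sphere gives the first claim. With (A), this gives the first bound in \eqref{eq:good}.

For the second bound take $Y_i=\xi_i^2$, with $\sigma^2=AN\tau^2L^2$ and $h=AL^2$. The failure probability is at most $2\exp(-\eta^2N\tau^2/(AL^2))\le2p^{-4}$, by \eqref{eq:L}.

For the third bound, suppose first that $q=1$ or $q\le1/2$, so that $\omega_i\le3q\tau^2$. For a unit vector $v$, the variables $Y_i=(Z_Sv)_i\xi_i$ are centered. Cauchy--Schwarz given $M$ yields $\E|Y_i|^m\le q(Am\sqrt q\tau)^m$. So $|v^\top Z_S^\top\xi|\le\eta N\sqrt q\tau/4$, except with probability $2e^{-\eta^2N/A}$. A $\frac12$-net gives $\|Z_S^\top\xi\|\le\eta N\sqrt q\tau/2$.

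If $1/2<q<1$, write $\xi=\xi'+\xi''$ with $\xi_i''=\sum_j\beta_j(1-M_{ij})U_{ij}$. The entries of $\xi'$ do not depend on $M$, are uncorrelated with $U$, and have parameter $K\sqrt q\tau$. So the preceding argument applies to $\xi'$.

The moment bound \eqref{eq:mom} holds for $\xi''$ too, so $\|\xi''\|^2\le2N\tau^2$ except with probability $2p^{-4}$. Condition on $M$ and the erased entries of $U$. Then $\xi''$ is fixed, and $v^\top Z_S^\top\xi''$ is sub-Gaussian with parameter $K\|\xi''\|$. A $\frac12$-net gives
\[
\|Z_S^\top\xi''\|\le A\tau\sqrt{N(k+\log p)}\le\eta N\sqrt q\tau/2,
\]
except with probability $Ap^{-4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fresh}]
We first show that the large entries of $a$ carry little of its norm. For a vector $x$, let $[x]_t$ have entries $(|x_i|-t)_+$. The map $x\mapsto[x]_t$ is $1$-Lipschitz, and $(|x_i|-t)_+^2\le\min\{x_i^2,x_i^4/t^2\}$. Put
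\[
\lambda=\eta\sqrt{qNV/\log p},\qquad \lambda_0=\eta\sqrt{qN\tau^2/\log p}\le\lambda.
\]
Let $a'$ be $a$ with its entries clipped to $[-2\lambda,2\lambda]$, and let $a''=a-a'$. Entrywise, $|a''|\le[Z_Sv]_\lambda+[\xi]_{\lambda_0}$.

For fixed $u$ in the unit ball, \eqref{eq:mom} gives $\E\|[Z_Su]_{1/\eta}\|^2\le A\eta^2N$. By \eqref{eq:bern}, the squared norm exceeds its mean by $\eta^2N$ with probability at most $2e^{-\eta^4N/A}$. Take an $\eta$-net, and use (A) and $\|Z_S\|\le\sqrt{2N}$. Except with probability $Ap^{-4}$,
\[
\sup_{\|u\|\le1}\|[Z_Su]_{1/\eta}\|\le A\eta\sqrt N.
\]
By (A), $\lambda\ge2\sqrt{qV}/\eta$. So on $\mathcal E$ we have $\|[Z_Sv]_\lambda\|\le A\eta\sqrt{qNV}$.

The mask $M_f$ is independent of $\xi$. By \eqref{eq:mom} and \eqref{eq:L},
\[
\E\|M_f\odot[\xi]_{\lambda_0}\|^2\le AqN\tau^2L^2/\lambda_0^2\le\eta^2qN\tau^2.
\]
Apply \eqref{eq:bern} with $\sigma^2=AqN\tau^2L^2$ and $h=AL^2$. By \eqref{eq:L}, the squared norm is at most $2\eta^2qN\tau^2$, except with probability $2p^{-4}$. The same calculation without the mask gives $\|[\xi]_{\lambda_0}\|^2\le2\eta^2N\tau^2$. Thus, on $\mathcal E$ and outside an event of probability $Ap^{-4}$,
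\begin{equation}\label{eq:clip}
\|M_f\odot a''\|\le A\eta\sqrt{qNV},\qquad \|a''\|\le A\eta\sqrt{NV}.
\end{equation}

(a) Condition on $(Z_S,\xi)$, and apply \eqref{eq:bern} to $Y_i=Z_{if}a_i'$, with $\sigma^2=q\|a'\|^2$ and $h=A\lambda$. Except with probability $2e^{-\ell}$,
\[
|Z_f^\top a'|\le\sqrt{2q\ell}\,\|a\|+A\lambda\ell.
\]
Now condition on $M_f$ as well. Except with probability $2p^{-4}$,
\[
|Z_f^\top a''|\le K\sqrt{8\log p}\,\|M_f\odot a''\|.
\]
By \eqref{eq:clip}, this bound and $A\lambda\ell$ are both at most $A\eta\sqrt{qNV\log p}\le A\eta N\mu\sqrt V$.

(b) Condition on $(Z_S,\xi)$. We may assume $\mathcal E$, \eqref{eq:good} and the second bound in \eqref{eq:clip}. The variable $\|M_f\odot a'\|^2$ has mean $q\|a'\|^2$ and variance at most $4q\lambda^2\|a'\|^2$. By Chebyshev's inequality, with probability at least $3/4$,
\[
\|M_f\odot a\|\ge\|M_f\odot a'\|\ge\sqrt q\,\|a'\|-4\lambda\ge\sqrt q\,\|a\|-A\eta\sqrt{qNV}.
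\]
These events are independent over $f\notin S$. So at least $p/4$ of them occur, with probability tending to one. Given the masks, the $Z_f^\top a$ are independent $N(0,\|M_f\odot a\|^2)$ variables. The largest of $p/4$ independent standard Gaussians exceeds $(1-\eta)\sqrt{2\log p}$ with probability tending to one. Since $\|a\|\le A\sqrt{NV}$ by \eqref{eq:good}, the claim follows.
\end{proof}

\end{document}
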